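\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\tGa}{\widetilde{\Gamma}}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}

\title{Tropical Prym varieties that are Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the tropical Prym variety of a double cover, free or dilated, of a $3$-edge-connected metric graph is a tropical Jacobian. The main step is a metric criterion for its Voronoi cell to be a zonotope. We deduce a tropical version of the theorem of Mumford and Shokurov: for reduced covers of trivalent graphs of genus at least seven, the Prym variety is a Jacobian only for trigonal graphs, Wirtinger covers, and two explicit families of ladders.
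\end{abstract}

\maketitle

\section{Introduction}

A principally polarized tropical abelian variety is given by a lattice with a positive definite quadratic form. Graphs provide two sources of examples. A metric graph $\Ga$ has a \emph{Jacobian} $\Jac(\Ga)$, whose lattice is $H_1(\Ga,\ZZ)$. A double cover $\pi:\tGa\to\Ga$ has a \emph{Prym variety}, introduced by Jensen and Len~\cite{JL}, whose lattice consists of anti-invariant cycles on $\tGa$.

The volumes of both are computed by Kirchhoff-type formulas. This was shown in~\cite{ABKS} for Jacobians, in~\cite{LZ} for free covers, and by Ghosh and Zakharov~\cite{GZ} for dilated covers. The last paper found that the original Prym variety jumps under certain edge contractions, and R\"ohrle and Zakharov~\cite{RZ1} then introduced the \emph{continuous} Prym variety. We write $\Prym(\tGa/\Ga)$ for this object. It agrees with the original one when the dilation subgraph is empty or connected.

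The volume formula for a Prym variety differs from that for a Jacobian by powers of $4$, which come from disjoint \emph{odd} cycles, that is, cycles with connected preimage. This paper asks when the two kinds of abelian varieties are actually isomorphic.

\subsection*{Pryms and Jacobians}
For algebraic curves the answer is a basic theorem of the subject. By the work of Mumford~\cite{Mu} and Recillas~\cite{Re}, the Prym variety of an \'etale double cover of a curve of genus $g\geq7$ is a product of Jacobians exactly when the curve is hyperelliptic or trigonal. Plane quintics give further examples in genus six. Shokurov~\cite{Sh} extended this to Beauville's nodal covers, under a hypothesis that excludes cuts with at most two edges in the dual graph.

Tropically, sufficient conditions are known. R\"ohrle and Zakharov~\cite{RZ1} proved that the Prym variety of a free double cover of a trigonal graph is a Jacobian, and Capobianco and Len~\cite{CL} studied hyperelliptic graphs. Zakharov~\cite{Za} used the trigonal construction to describe the Voronoi cells of all Prym varieties of dimension three. We are not aware of an earlier converse.

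The difficulty is that the question is not one about matroids. Non-isomorphic simple matroids can give the same Prym variety~\cite{RZ2}, and the shape of the Voronoi cell depends on the edge lengths. This dependence is caused by the degenerations of Friedman and Smith~\cite{FS} (see~\cite{ABH,Vo}).

\subsection*{Our results}
The Voronoi cell of a Jacobian is a zonotope, so we first decide when a Prym variety has this property. Contract each component of the dilation subgraph of $\Ga$ to a vertex, and regard this vertex as an odd loop of length zero. Call a subgraph \emph{odd} if it contains an odd cycle. A \emph{Friedman--Smith cut} is a cut $\ka$ with three edges whose two sides are odd. Its \emph{width} $\la(\ka)$ is the length of its shortest edge.

\begin{theorem}[Theorem~\ref{thm:A}]\label{thm:introA}
Let $\pi:\tGa\to\Ga$ be a connected double cover of a $3$-edge-connected metric graph. The Voronoi cell of $\Prym(\tGa/\Ga)$ is a zonotope if and only if
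\[
\dist(A,B)=\sum_{\ka\text{ separates }A\text{ from }B}\la(\ka)
\]
for any two disjoint connected bridgeless odd subgraphs $A$ and $B$, where $\ka$ runs over Friedman--Smith cuts. In this case the zonotope is given by an explicit unimodular system $Y(\pi)$, and $\Prym(\tGa/\Ga)$ is a Jacobian if and only if $Y(\pi)$ is cographic.
\end{theorem}

The Friedman--Smith cuts are the edges of a tree. Thus the criterion says that, as far as its odd subgraphs are concerned, $\Ga$ looks like a three-sheeted cover of this tree. For trivalent graphs we turn the criterion into a list, for which we need some terms.
\begin{itemize}
\item The graph $\Ga$ is \emph{trigonal} if, after attaching trees to it, it has a harmonic morphism of degree three to a metric tree.
\item A free cover of a trivalent graph is \emph{reduced} if every $3$-edge cut, other than the three edges at a vertex, is a Friedman--Smith cut. This only excludes covers in which a vertex has been replaced by a larger subgraph over which $\pi$ is trivial.
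\item A \emph{M\"obius ladder} is a cycle of even length, the \emph{rim}, with opposite vertices joined by \emph{rungs}.
\item The \emph{closed ladder} of genus $g$ has two paths, the \emph{rails}, with $g-2$ vertices each and with corresponding vertices joined by rungs. The first and last rungs are completed to triangles, and the two new vertices are joined by the \emph{long edge}. Consecutive rungs bound $g-3$ \emph{squares}, and all but the first and last squares are \emph{inner}.
\end{itemize}

\begin{theorem}[Theorem~\ref{thm:B}]\label{thm:introB}
Let $\Ga$ be a trivalent $3$-edge-connected metric graph of genus $g\geq7$, and let $\pi:\tGa\to\Ga$ be a connected reduced free double cover. Then $\Prym(\tGa/\Ga)$ is a Jacobian if and only if one of the following holds.
\begin{enumerate}[(i)]
\item The graph $\Ga$ is trigonal.
\item The cover is a Wirtinger cover: it is trivial over the complement of one edge.
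\item The graph $\Ga$ is a M\"obius ladder, and $\pi$ is trivial over every $4$-cycle.
\item The graph $\Ga$ is a closed ladder with exactly one odd inner square, the two rail edges of every other square have equal length, and the long edge is at least as long as the shorter rail.
\end{enumerate}
\end{theorem}

Further examples appear in genus six, as they do for curves (Example~\ref{ex:six}). We do not treat graphs with cuts of one or two edges, and in particular hyperelliptic graphs do not occur above.

The hard direction of Theorem~\ref{thm:introA} is necessity. We use a theorem of Edmonds and Johnson from matching theory to show that each edge direction of the zonotope comes from an edge or a Friedman--Smith cut of $\Ga$. We then find an edge or a cut whose whole contribution can be subtracted from the quadratic form, and proceed by induction. The use of shortest vectors in classes modulo two goes back to Voronoi (see~\cite{CS}). When there are no Friedman--Smith cuts, the problem becomes one about signed-graphic matroids, where closely related structure theorems were proved in~\cite{Sl,CDFP}. We prove the case that we need directly, in Proposition~\ref{prop:nocuts}.

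\section{Setup and notation}

In this section we describe the Prym variety in terms of flows on a signed graph, and collect the facts about cuts and unimodular systems that are used later.

\subsection{Double covers and signed graphs}
A \emph{signed graph} $G=(V,E)$ is a graph with a sign $\varepsilon(h)=\pm1$ on each half-edge. An edge is \emph{negative} if its two half-edges have the same sign. Define $\partial:\ZZ^E\to\ZZ^V$ by
\[
(\partial x)(v)=\sum_{h\text{ at }v}\varepsilon(h)x_{e(h)},
\]
where $e(h)$ is the edge containing $h$. The elements of $\La=\operatorname{Ker}\partial$ are called \emph{flows}. We may \emph{reorient} an edge by changing both of its signs, or \emph{switch} at a vertex by changing all signs there. The possible sets of negative edges are the \emph{signatures} of $G$, and any two differ by a cut.

A cycle is \emph{odd} if it has an odd number of negative edges, and \emph{even} otherwise. A subgraph is \emph{odd} if it contains an odd cycle, and \emph{balanced} otherwise. An \emph{Eulerian} subgraph is a connected subgraph with at least one edge and with all degrees even. It is \emph{negative} if it has an odd number of negative edges.

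\begin{lemma}\label{lem:flows}
Let $G$ be a connected signed graph.
\begin{enumerate}[(a)]
\item If $G$ is odd, the image of $\partial$ consists of all vectors with even sum, so $\La$ has rank $|E|-|V|$. If $G$ is balanced, then after switching the image consists of all vectors with sum zero, so $\La$ has rank $|E|-|V|+1$.
\item Give the edges multiplicities $n_e\geq0$. Suppose that all degrees are even, and that in each component of the support the negative edges have even total multiplicity. Then there is a flow $x$ with $|x_e|\leq n_e$ and $x_e\equiv n_e\pmod2$.
\item For any flow $x$, the multiplicities $|x_e|$ satisfy the hypotheses of (b).
\item If $G$ is odd, then $\La/2\La$ is the group of edge sets with all degrees even and with an even number of negative edges.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), switch so that a spanning tree has no negative edges. For (b), send a unit flow along an Euler tour of each component, reversing its direction at each negative edge. For (c), add the equations at the vertices of a component. For (d), note that $\La$ is saturated in $\ZZ^E$. If $c$ is the indicator vector of an edge set as in (d), then $\partial c/2$ is integral with even sum. It equals $\partial w$ for some $w$ by (a), and $c-2w$ is a flow.
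\end{proof}

Let $\pi:\tGa\to\Ga$ be a connected double cover with involution $\iota$. By definition~\cite{RZ1}, $\Prym(\tGa/\Ga)$ is the lattice $(\mathrm{Id}-\iota_*)H_1(\tGa,\ZZ)$ with half of the edge length pairing of $\tGa$.

If $\pi$ is free, it defines a signed graph $G$ whose odd cycles are the cycles with connected preimage. If $\pi$ is dilated, we contract each component of the dilation subgraph to a \emph{dilated vertex}, and attach to it a negative loop of length zero, as in~\cite{GZ,RZ2}. These loops are \emph{virtual} and all other edges are \emph{real}. In both cases $G$ is connected and odd, and $x\mapsto\sum x_e(\widetilde e^{\,+}-\widetilde e^{\,-})$ identifies the Prym variety with
\[
\La=\operatorname{Ker}\partial,\qquad Q(x)=\sum_{e\in E}\ell(e)x_e^2.
\]
Indeed, for a free cover $(\mathrm{Id}-\iota_*)H_1$ is the group of all anti-invariant cycles, and the contractions involved are surjective on $H_1$. We write $Q(x,x')$ for the bilinear form, and regard $x_e$ as an element of $\La^*$, the \emph{edge form} of $e$.

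If some edge lengths are decreased to zero, we \emph{contract} each component of the subgraph of length zero, attaching a virtual loop if the component is odd and switching away its negative edges first if it is balanced. By Lemma~\ref{lem:flows}(a), $\La$ maps onto the new flow lattice, and the kernel is the radical of $Q$.

\subsection{Cuts}
From now on $G$ is $3$-edge-connected. For $U\subset V$, let $\de U$ be the set of edges with exactly one end in $U$, let $d(U)=|\de U|$, and let $G[U]$ be the induced subgraph. Thus $d(U)\geq3$ whenever $U\neq\emptyset,V$.

If $d(U)=3$, then $G[U]$ is connected and bridgeless. Two $3$-cuts $\de U$ and $\de U'$ do not \emph{cross}, meaning that one of the four sets into which they divide $V$ is empty. Otherwise submodularity would give $d(U\cap U')=d(U\setminus U')=3$, and $d(U)$ would be even.

We abbreviate ``Friedman--Smith cut'' to \emph{FS cut}. A \emph{side} is a set $U$ such that $\de U$ is an FS cut. Since FS cuts do not cross, there are a tree $T$ and a map $V\to V(T)$ under which the edges of $T$ correspond to the FS cuts.

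The values $x_1,x_2,x_3$ of a flow on a $3$-cut $\ka$ have even sum. Hence the four \emph{forms of $\ka$},
\[
y_1,\ldots,y_4=\tfrac12(x_1\pm x_2\pm x_3),
\]
lie in $\La^*$. They satisfy
\begin{equation}\label{eq:cutforms}
\sum_k y_k^2=x_1^2+x_2^2+x_3^2,\qquad \max_k|y_k|=\tfrac12(|x_1|+|x_2|+|x_3|).
\end{equation}
A combination $\sum a_ky_k^2$, as a polynomial in the $x_i$, has no cross terms exactly when all $a_k$ are equal. By Lemma~\ref{lem:flows}(a), if $U$ is a side, then any integers with even sum on $\de U$ can be \emph{completed in $U$} so that the flow equations hold at all vertices of $U$. In particular, $x_1,x_2,x_3$ are independent for an FS cut.

\subsection{Unimodular systems}
We consider linear forms up to sign, and discard zero forms and repetitions. A finite spanning set $Y\subset\La^*$ is \emph{unimodular} if every basis of $\La^*_\RR$ contained in $Y$ is a basis of $\La^*$. It is \emph{cographic} if, in addition, its matroid is cographic. We use the following known facts (see~\cite{Mc,Er} and~\cite[Section~4]{BMV}). The Voronoi cell of $(\La,Q)$ is a zonotope if and only if
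\begin{equation}\label{eq:zon}
Q=\sum_{y\in Y}m_yy^2,\qquad m_y>0,\quad Y\text{ unimodular}.
\end{equation}
The system $Y$ is then determined by $Q$, and $(\La,Q)$ is a Jacobian if and only if $Y$ is cographic.

A \emph{minor} of $Y$ is obtained by imposing the vanishing of some forms of $Y$ and keeping some of the others. Minors of cographic systems are cographic. A graph of genus $r\geq2$ has at most $3r-3$ distinct nonzero edge forms, so
\begin{equation}\label{eq:count}
\text{a cographic system of rank $r\geq2$ has at most $3r-3$ elements.}
\end{equation}

The next lemma is standard, and part (a) is essentially Tutte's description of regular chain groups.

\begin{lemma}\label{lem:unimod}
Let $Y\subset\La^*$ be a finite spanning set, and let $S=\{x\in\La:|y(x)|\leq1\text{ for all }y\in Y\}$.
\begin{enumerate}[(a)]
\item $Y$ is unimodular if and only if $S$ meets every class of $\La/2\La$.
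\item If~\eqref{eq:zon} holds, then $S$ is the set of vectors that are shortest in their class modulo $2\La$.
\item If $Y$ is unimodular and $z\in\La^*$ satisfies $z\leq k$ on $S$, then $z$ is a sum of at most $k$ elements of $\pm Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be unimodular and let $v\in\La$. The polytope defined by $\lfloor y(v)/2\rfloor\leq y(x)\leq\lceil y(v)/2\rceil$ for $y\in Y$ has a vertex $x\in\La$, and $v-2x\in S$. Conversely, suppose that $S$ meets every class. Let $y_1,\ldots,y_h\in Y$ be a real basis, and let $v$ generate the common kernel of $y_2,\ldots,y_h$ in $\La$. A vector of $S$ congruent to $v$ lies in this kernel, so $y_1(v)=\pm1$. Hence the dual basis lies in $\La$, which proves (a).

Part (b) follows from (a), because the parity of $y(x)$ depends only on the class of $x$. For (c), the polytope $\{|y|\leq1\}$ has its vertices in $S$. By linear programming duality $z=\sum c_yy$ with $\sum|c_y|\leq k$. We may take the $c_y$ to be supported on a basis, and they are then integers.
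\end{proof}

\section{The zonotope criterion}

In this section we prove Theorem~\ref{thm:introA}. For a real edge $e$, put
\[
\mu(e)=\ell(e)-\sum_{\ka\ni e}\la(\ka),
\]
where the sum is over FS cuts. By~\eqref{eq:cutforms},
\begin{equation}\label{eq:decomp}
Q=\sum_{e\text{ real}}\mu(e)x_e^2+\sum_{\ka}\la(\ka)\sum_{y\text{ form of }\ka}y^2.
\end{equation}
Let $Y(\pi)$ consist of the forms of all FS cuts and the edge forms of the edges with $\mu(e)>0$.

\begin{theorem}\label{thm:A}
Let $G$ be $3$-edge-connected. The Voronoi cell of $(\La,Q)$ is a zonotope if and only if
\begin{equation}\label{eq:dist}
\dist(A,B)=\sum_{\ka\text{ separates }A\text{ from }B}\la(\ka)
\end{equation}
for all disjoint connected bridgeless odd subgraphs $A,B$ of $G$. In this case $\mu\geq0$, the system $Y(\pi)$ is unimodular, and $(\La,Q)$ is a Jacobian if and only if $Y(\pi)$ is cographic.
\end{theorem}

Here a cut separates $A$ from $B$ if they lie entirely on different sides of it. We give two examples before the proof.

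\begin{example}
If $G$ has no FS cuts, the Voronoi cell is a zonotope exactly when $G$ has no two disjoint odd cycles, whatever the edge lengths. For instance, two dilated vertices joined by $n\geq4$ edges never give a Jacobian.
\end{example}

\begin{example}\label{ex:six}
Let $G$ be $K_4$ with dilated vertices $v_1,v_2,v_3$ and an undilated vertex $u$. Condition~\eqref{eq:dist} reads
\[
\ell(v_iv_j)\geq\ell(uv_i)+\ell(uv_j)\quad\text{for all }i\neq j.
\]
If all three are equalities, then $Y(\pi)$ consists of twelve forms of rank five. They satisfy eight three-term relations, which are the flow equations of the cube graph, so the Prym variety is the Jacobian of a cube. If an inequality is strict, there is a thirteenth form, and the Prym variety is not a Jacobian by~\eqref{eq:count}. Replacing each $v_i$ by an odd triangle does not change $Y(\pi)$, and gives trivalent examples of genus six.
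\end{example}

\subsection{The criterion is sufficient}

\begin{proposition}\label{prop:suff}
If~\eqref{eq:dist} holds, then $\mu\geq0$ and $Y(\pi)$ is unimodular.
\end{proposition}

\begin{proof}
Consider the FS cuts containing an edge $e$. Their sides containing a given end of $e$ are nested. Applying~\eqref{eq:dist} to the smallest of these sides and the complement of the largest gives $\mu(e)\geq0$.

It follows that a shortest path between subgraphs $A,B$ as in~\eqref{eq:dist} is \emph{tight}: its edges have $\mu=0$, it crosses each FS cut separating $A$ from $B$ once, and it crosses no other FS cut.

Let $c$ be an edge set representing a class of $\La/2\La$ as in Lemma~\ref{lem:flows}(d). Call a component of $c$ \emph{essential} if it is negative or contains an edge of an FS cut. We claim that two essential components $D,D'$ are joined by a tight path, and so are separated by at least one FS cut.

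If $D$ is negative, put $A=D$. Otherwise $D$ contains two edges of some FS cut, so $D'$ contains none and lies on one side. Let $U$ be the other side and put $A=D\cup G[U]$. Define $B$ from $D'$ in the same way. If both constructions add a side, these sides are disjoint because the two cuts do not cross. So $A$ and $B$ are disjoint, connected, bridgeless and odd, and a tight path joins them. The path cannot start in $U$, since $\de U$ does not separate $A$ from $B$. Therefore it runs from $D$ to $D'$, and the FS cuts that it crosses are exactly those separating $D$ from $D'$. This proves the claim.

The essential components thus span pairwise disjoint subtrees of $T$. Contract each of these subtrees to a node. The number of negative components is even, so their nodes can be paired by edge-disjoint paths in the contracted tree. Break these paths at the essential nodes, and replace each segment by a tight path in $G$ between the corresponding components.

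Give multiplicity one to the edges of $c$ and multiplicity two to the tight paths. Then each FS cut has total multiplicity at most two, and each edge with $\mu>0$ has multiplicity at most one. Each component of the support contains an even number of negative components of $c$. Lemma~\ref{lem:flows}(b) now gives a flow in the class of $c$ on which all forms of $Y(\pi)$ lie in $\{0,\pm1\}$. We conclude by Lemma~\ref{lem:unimod}(a).
\end{proof}

\subsection{The directions of the zonotope}
For the rest of this section we assume~\eqref{eq:zon}, and we let $S$ be as in Lemma~\ref{lem:unimod}. A flow with $|x_e|\leq1$ on all real edges is shortest in its class, so it lies in $S$.

\begin{lemma}\label{lem:short}
Let $x\in S$ and let $e$ be a real edge. Then $|x_e|\leq2$, and if $|x_e|=2$, then $e$ is a bridge of the support of $x$.
\end{lemma}

\begin{proof}
Otherwise we can lower the multiplicity $|x_e|$ by two without disconnecting a component of the support. Lemma~\ref{lem:flows}(b) and (c) then give a shorter flow in the same class.
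\end{proof}

We use the following theorem of Edmonds and Johnson~\cite{EJ}, in the form stated in~\cite[Section~1]{GS}. Let $M$ be an integer matrix in which the absolute values in each column add up to at most two. Let $P=\{x:Mx=b,\ d_1\leq x\leq d_2\}$ with $b,d_1,d_2$ integral. Then the convex hull of the integer points of $P$ is cut out in $P$ by the inequalities $a\cdot x\leq\lfloor\max_Pa\rfloor$, where $a$ runs over all integer vectors.

\begin{proposition}\label{prop:directions}
Every $y\in Y$ is the edge form of a real edge or a form of an FS cut.
\end{proposition}

\begin{proof}
Let $P=\{x\in\La_\RR:|x_e|\leq1\text{ for all real }e\}$. This polytope is bounded, and its integer points lie in $S$. For $z\in\La^*$ put $L(z)=\max_Pz$, and represent $z$ by a vector $a\in\ZZ^E$. By duality, $L(z)$ is the minimum of $\sum_e|a_e-(\partial^Tp)_e|$ over those $p\in\RR^V$ for which the terms of the virtual loops vanish.

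Since $\partial^T$ is injective, the minimum is attained at a point $p$ determined by $|V|$ independent equations $(\partial^Tp)_e=a_e$. Their edges form a spanning subgraph in which each component has exactly one cycle, and this cycle is odd. Going around the cycles shows that $2p$ is integral. With $r=2(a-\partial^Tp)$ we obtain
\[
z=\frac12\sum_{e\text{ real}}r_ex_e,\qquad r_e\in\ZZ,\qquad\sum_e|r_e|=2L(z).
\]
The edges with odd $r_e$ form the cut $\de\{v:p(v)\notin\ZZ\}$.

Thus $L(z)$ lies in $\frac12\ZZ$, and $L(z)\neq\frac12$ because $G$ has no bridge. Hence $\lfloor L(z)\rfloor\geq\frac23L(z)$ for every $z$. By the Edmonds--Johnson theorem, $\frac23P$ is contained in the convex hull of the integer points of $P$.

For $y\in Y$ this gives $L(y)\leq\frac32$, that is, $\sum|r_e|\leq3$. A nonempty cut has at least three edges, so $y$ is an edge form or a form of a $3$-cut. If one side of this cut is balanced, then $x_1\pm x_2\pm x_3=0$ for some choice of signs, and $y$ is again an edge form.
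\end{proof}

\subsection{Finding a complete cut}
The following is the main step of the proof.

\begin{proposition}\label{prop:complete}
Suppose that $G$ has a real edge, and that no real edge has its edge form in $Y\cup\{0\}$. Then some FS cut has all four of its forms in $Y$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:short} and~\ref{lem:unimod}(c), there are no real loops, and the form of each real edge is a sum of two elements of $\pm Y$. By Proposition~\ref{prop:directions}, every element of $Y$ is a form of an FS cut.

Choose a minimal side $W$ such that $\de W=\{e_1,e_2,e_3\}$ has a form in $Y$. Every FS cut with a form in $Y$ has a side that is equal to $W$ or disjoint from $W$. So all of $Y$ vanishes on the flows supported in $G[W]$, and these flows are zero by~\eqref{eq:zon}. Since $G[W]$ is odd and bridgeless, it is a virtual loop or an odd cycle of real edges.

In the second case each vertex of the cycle meets $\de W$. Solving the flow equations around the cycle shows that its edge forms are distinct forms of $\de W$. Let $y_1,\ldots,y_4$ be the forms of $\de W$. Put $m_k=m_{y_k}$ if $y_k\in Y$, and $m_k=0$ otherwise. Put $\ell_k=\ell(t)$ if $y_k$ is the form of a real edge $t$ of $G[W]$, and $\ell_k=0$ otherwise. By hypothesis $m_k$ and $\ell_k$ are not both positive. Hence $a_k=m_k-\ell_k$ is positive exactly when $y_k\in Y$.

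\medskip\noindent{\bf Three forms suffice.}
Suppose that three of the $y_k$ lie in $Y$. Then $G[W]$ has at most one real edge, so $W$ is a single dilated vertex $v$. Reorient the edges so that the fourth form is $y=\frac12(x_1+x_2+x_3)$.

Suppose that $y(x)\geq2$ for some $x\in S$. By Lemma~\ref{lem:short} we may assume that $x_3=2$ and $x_1+x_2\geq2$, and then $e_3$ is a bridge of the support of $x$. Change the sign of $x$ on $e_3$ and on the part of the support beyond it, and correct the value on the virtual loop at $v$ by $\pm2$. The new flow has the same length and the same class, so it lies in $S$. But the form $\frac12(x_1+x_2-x_3)\in Y$ is at least $2$ on it, which is impossible. Hence $y\leq1$ on $S$, and $y\in Y$ by Lemma~\ref{lem:unimod}(c).

It remains to find three of the $y_k$ in $Y$.

\medskip\noindent{\bf Two edges of the cut have the same outer end.}
Suppose that $e_1$ and $e_2$ end at the same vertex $p\notin W$. After reorienting, there is a flow $u$ supported on $G[W]\cup\{e_1,e_2\}$ with $u_1=1$ and $u_2=-1$. It vanishes on every other FS cut that has a form in $Y$. Indeed, such a cut has a side $U$ disjoint from $W$ with $U\cup W\neq V$, and $p\in U$ would give $d(U\cup W)\leq2$.

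So the only elements of $Y$ that can be nonzero on $u$ are $y_\pm=\frac12(x_1-x_2\pm x_3)$. Computing the linear form $Q(u,\cdot)$ from the edge lengths and from~\eqref{eq:zon} gives
\[
\ell(e_1)x_1-\ell(e_2)x_2=a_+y_++a_-y_-,
\]
where $a_\pm$ are the corresponding $a_k$. Therefore $a_+=a_-=\ell(e_1)>0$, and $y_\pm\in Y$. Now write $x_1$ as a sum of two elements of $\pm Y$. Since $x_1(u)=1$, one summand is $y_+$ or $y_-$. The other is then $\frac12(x_1+x_2\mp x_3)$, a third form of $\de W$.

\medskip\noindent{\bf The three outer ends are distinct.}
Let $U_1=W$, and let $U_2,\ldots,U_n$ be the maximal sides properly contained in $V\setminus W$. These sets are disjoint, and we call them \emph{branches}. Let $Z$ be the set of remaining vertices. Every FS cut has a side contained in a branch. Hence $Y$ vanishes on the flows supported in $G[Z]$, and these flows are zero. So each component of $G[Z]$ is a tree or has exactly one cycle, which is odd.

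If $n=1$, then $G[Z]$ is an odd triangle, and its edge forms are among the $y_k$. Define $\ell'_k$ for it as above. Then
\[
\sum_k(m_k-\ell_k-\ell'_k)y_k^2=\sum_i\ell(e_i)x_i^2.
\]
All coefficients on the left must equal $\ell(e_1)$, so all $m_k$ are positive.

Now let $n\geq2$. For nonempty $X\subset Z$, let $e(X,U_i)$ be the number of edges between $X$ and $U_i$. From $d(X\cup U_i)\geq3$ we get
\begin{equation}\label{eq:half}
e(X,U_i)\leq\tfrac12d(X),\qquad\text{with strict inequality if }X\neq Z.
\end{equation}
Indeed, equality makes $\de(X\cup U_i)$ an FS cut, and for $X\neq Z$ this contradicts the maximality of $U_i$ (if $i\geq2$) or of $U_2$ (if $i=1$).

Say that a flow \emph{uses} a branch if it is nonzero on some edge meeting that branch. If two flows $u,u'$ use no common branch, then $y(u)y(u')=0$ for all $y\in Y$. By~\eqref{eq:zon} they are orthogonal.

We claim that $G[Z]$ has no real edges. Suppose that a component $K$ has one. Call the edges from $K$ to the branches \emph{legs}. By~\eqref{eq:half}, a pendant vertex of $K$ has legs to at least two branches. There are three cases.
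\begin{enumerate}
\item \emph{$K$ is a tree.} Take two pendant vertices, one with legs to branches $U_a\neq U_b$ and the other with legs to branches $U_c\neq U_d$. Exchanging $c$ and $d$ if necessary, we have $\{a,c\}\cap\{b,d\}=\emptyset$. Send two units from $U_a$ through $K$ to $U_c$, and complete the flow in these branches. Do the same from $U_b$ to $U_d$. The two flows use no common branch. But they overlap exactly in a path of $K$, where they agree up to one overall sign, so they are not orthogonal.

\item \emph{$K$ has a cycle, and some undilated vertex of $K$ has legs to two branches.} Put two units on one of these legs, and complete the flow in its branch and in $K$. Do the same with the other leg, using the same values on $K$. The two flows use no common branch, but their product is positive.

\item \emph{Neither case applies.} Then $K$ has no pendant vertex, so it is an odd cycle of real edges. By~\eqref{eq:half}, each of its vertices has exactly one leg, and the legs do not all go to one branch. In particular $K$ has at least three vertices. For $p\in K$, let $u_p$ be the flow with two units on the leg at $p$, completed in its branch and in $K$. It takes the values $\pm1$ on $K$. If the legs at $p$ and $q$ go to different branches, then $Q(u_p,u_q)$ is, up to sign, the difference of the lengths of the two arcs between $p$ and $q$. So $p$ and $q$ are antipodal. Take three vertices whose legs do not all go to one branch. One of them is antipodal to both of the others, which is absurd.
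\end{enumerate}
This proves the claim.

Let $p_i$ be the outer end of $e_i$. We construct a flow $u_i$ with two units on $e_i$ and none on the other edges of $\de W$, completed in $W$. If $p_i$ lies in a branch, complete the flow there. If $p_i\in Z$ is dilated, complete it on the virtual loop. Otherwise continue along another edge at $p_i$ and complete it in the branch where that edge ends. In the last case~\eqref{eq:half} gives a choice of at least two branches. Moreover, $p_i$ and $p_j$ cannot lie in the same branch $U$, since then $d(W\cup U)\leq2$.

So for each pair $i\neq j$ we can choose $u_i$ and $u_j$ such that $W$ is the only branch used by both. They then share no edge outside $G[W]$. Computing $Q(u_i,u_j)$ in two ways gives
\[
\sum_ka_k\,y_k(u_i)\,y_k(u_j)=0.
\]
Thus $\sum a_ky_k^2$ has no cross terms, and all $a_k$ are equal. One of them is positive by the choice of $W$, so all four forms lie in $Y$.
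\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If~\eqref{eq:dist} holds, all the assertions follow from Proposition~\ref{prop:suff} and~\eqref{eq:decomp}. Conversely, assume~\eqref{eq:zon}. We first show that
\begin{equation}\label{eq:peel}
\ell(e)=\mu'(e)+\sum_{\ka\ni e}\la'(\ka),\qquad\mu',\la'\geq0,
\end{equation}
where $\mu'(e)>0$ only if $x_e\in Y\cup\{0\}$, and $\la'(\ka)>0$ only if all forms of the FS cut $\ka$ lie in $Y$.

We use induction on the number of real edges plus $|Y|$. There is nothing to prove if there are no real edges. If some real edge has $x_e\in Y\cup\{0\}$, decrease $\ell(e)$. Otherwise take a cut as in Proposition~\ref{prop:complete} and decrease its three lengths at the same rate. By~\eqref{eq:cutforms}, this only decreases some of the coefficients $m_y$. Stop when a length or a coefficient reaches zero, and contract the edges of length zero. The new graph is $3$-edge-connected, and its FS cuts are FS cuts of $G$. The forms with positive coefficient vanish on the radical, so they descend to a unimodular system on the new lattice. The induction hypothesis now gives~\eqref{eq:peel}.

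Next we prove~\eqref{eq:dist} with $\la'$ in place of $\la$. The inequality $\geq$ is clear from~\eqref{eq:peel}.

Every edge $f$ of a connected bridgeless odd graph lies in a negative Eulerian subgraph. Indeed, if $f$ is not on a given odd cycle, join its midpoint to the cycle by two edge-disjoint paths, and close up along the appropriate arc. Choose negative Eulerian subgraphs $A'\subset A$ and $B'\subset B$ that are separated by as few FS cuts as possible.

We claim that each of these cuts separates $A$ from $B$. Suppose that $A'$ lies in a side $U$ that is disjoint from $B'$, and that $A$ has an edge $f\in\de U$. Replace $A'$ by a negative Eulerian subgraph $A''\subset A$ containing $f$. Any side that contains $A''$ and is disjoint from $B'$ contains $U$, because cuts do not cross. So we gain no separating cut and lose $\de U$, a contradiction. The same argument applies to $B$.

Let $x\in S$ represent the class of $A'\cup B'$. By Lemma~\ref{lem:flows}(c), the support of $x$ contains a path from $A'$ to $B'$ on which $x$ is even and nonzero. Let $e$ be an edge of this path. Then $x_e\notin Y\cup\{0\}$, so $\mu'(e)=0$. If $e\in\ka$ and $\la'(\ka)>0$, then $e$ is the only edge of $\ka$ in the support of $x$, by~\eqref{eq:cutforms}. So $\ka$ is crossed only once by the path, and it separates $A'$ from $B'$, hence $A$ from $B$. The length of the path is therefore at most the sum of $\la'(\ka)$ over the cuts separating $A$ from $B$, as required.

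Finally, taking for $A$ and $B$ the two sides of an FS cut $\ka$ shows that $\la'(\ka)=\la(\ka)$.
\end{proof}

\section{The classification}

In this section we prove the following result.

\begin{theorem}\label{thm:B}
The Prym variety of a connected reduced free double cover of a trivalent $3$-edge-connected metric graph of genus $g\geq7$ is a Jacobian if and only if one of the conditions (i)--(iv) of Theorem~\ref{thm:introB} holds.
\end{theorem}

The main tool is the bound~\eqref{eq:count}, applied to minors of $Y(\pi)$. We call a $3$-cut \emph{trivial} if one of its sides is a single vertex. In a trivalent graph with at least six vertices, a triangle gives a nontrivial $3$-cut.

\subsection{Graphs with only trivial cuts}
A M\"obius ladder with at least eight vertices has exactly one odd signing, up to switching, in which all $4$-cycles are even. It has two opposite rim edges as a signature. We call it the \emph{M\"obius signing}.

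\begin{proposition}\label{prop:nocuts}
Let $H$ be an odd trivalent $3$-edge-connected signed graph with at least eight vertices and only trivial $3$-cuts. Its edge forms make up a cographic system if and only if $H$ has a signature consisting of one edge, or is a M\"obius ladder with the M\"obius signing.
\end{proposition}

\begin{proof}
If $\{e\}$ is a signature, then $x_e=0$ and the flows are the cycles of $H-e$. For the M\"obius signing, the flows on the $4$-cycles are a basis of the lattice. Their coefficients $a_j$ are the forms of the rim edges. The rim is even, so we may choose signs such that it has all $a_j=1$. The rung forms are then $a_j-a_{j+1}$, and we obtain the edge forms of a wheel.

Conversely, suppose that the system is cographic and that no signature has one edge. The lattice has rank $r=|V|/2$, and there are $3r$ edges. By Lemma~\ref{lem:flows}(a), no edge form is zero, and $x_e$ is proportional to $x_f$ exactly when $\{e,f\}$ is a signature. Let $P_1,\ldots,P_k$ be these pairs. Any two differ by a cut, so they are disjoint. The two edges of a pair are not adjacent, since otherwise switching would give a signature with one edge. By~\eqref{eq:count}, $k\geq3$.

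Let $R$ be obtained by contracting the components of $H-\bigcup P_j$. Each $P_i\cup P_j$ is a cut, so a cycle of $R$ meets all pairs with the same parity. Hence the cycle space of $R$ modulo two has dimension at most $k+1$. As $R$ has $2k$ edges, it has at least $k$ vertices.

Suppose that $R$ has a vertex of degree three. It is a single vertex of $H$, whose edges $e_1,e_2,e_3$ lie in different pairs $\{e_i,f_i\}$. Adding these three signatures and switching shows that $\{f_1,f_2,f_3\}$ is a signature. So $\{e_1,f_2,f_3\}$ and $\{f_1,e_2,f_3\}$ are cuts. They are trivial, so $e_1,e_2,f_3$ form a triangle, which is impossible.

Therefore $R$ has exactly $k$ vertices, all of degree four, and each $P_j$ lies in its cycle space. It has no loops, by $3$-edge-connectivity. So $R$ is a cycle with doubled edges, and we number the pairs and the components so that $K_j$ lies between $P_j$ and $P_{j+1}$. Each $K_j$ is balanced. It contains two disjoint paths from $P_j$ to $P_{j+1}$, by Menger's theorem: a single separating edge together with $P_j$ would be a trivial $3$-cut, making the edges of $P_j$ adjacent.

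Fix $i$, let $K_i$ have $n$ vertices, and let $a_j$ be the form of $P_j$. The edge forms of $K_i$, together with $a_i$ and $a_{i+1}$, are $3n/2$ distinct forms. In every other $K_j$, impose $x_e=0$ off the two paths, except that in one of them we also keep a path connecting the two. The remaining graph is odd, and its flow lattice has rank $n/2+1$. Its flows are determined by $a_i$, $a_{i+1}$ and the values on $K_i$. This is also the largest possible rank of these forms on $H$, so they remain distinct.

These forms attain the bound~\eqref{eq:count}. Hence the form $a_i\pm a_{i+1}$ of the connecting path must be one of them, necessarily $x_t$ for an edge $t$ of $K_i$. Then $x_t$ vanishes on the cycles of $K_i$, so $t$ is a bridge of $K_i$. Each side of $t$ meets two edges of $P_i\cup P_{i+1}$ and so gives a trivial $3$-cut. Thus $K_i$ is a single edge.

It follows that $H$ is a prism or a M\"obius ladder, with signature $P_1$. In a prism the two rims would be disjoint odd cycles, which is excluded by Lemmas~\ref{lem:flows}(c) and~\ref{lem:unimod}(a).
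\end{proof}

\subsection{The pieces of a Jacobian cover}\label{sec:pieces}
In this subsection and the next, $\pi$ satisfies the hypotheses of Theorem~\ref{thm:B}, the graph has an FS cut, and the Prym variety is a Jacobian. Thus~\eqref{eq:dist} holds and $Y=Y(\pi)$ is cographic.

For a node of $T$, contract the far side of each adjacent FS cut to a \emph{marked} vertex, regarded as dilated. The result is a \emph{piece}. Since $\pi$ is reduced, each piece is a trivalent $3$-edge-connected graph with at least four vertices and only trivial $3$-cuts. The system $Y$ contains the four forms at each marked vertex. It also contains the nonzero edge forms between unmarked vertices, as these edges lie in no FS cut.

We can \emph{unmark} a vertex by imposing the vanishing of one of its four forms. It becomes an ordinary vertex, and the forms of its three edges become the other three forms. The four choices differ by changing the sign of one half-edge. If a piece $H$ has a marked vertex $v$, we can unmark all the others in such a way that $H-v$ is odd. Indeed, $H-v$ is already odd if there are no others. Otherwise we choose a cycle of $H-v$ through one of them and make it odd.

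\begin{lemma}\label{lem:pieces}
Every piece is $K_4$ with at most three marked vertices, $K_{3,3}$ with all marked vertices in one part, or $K_{3,3}$ with exactly two marked vertices, which are adjacent.
\end{lemma}

\begin{proof}
Suppose that a piece $H$ has at least eight vertices. Fix a marked vertex $v$, and unmark the others so that $H-v$ is odd. Proposition~\ref{prop:nocuts} applies to each of the four ways of unmarking $v$. At most one gives the M\"obius signing, so three have one-edge signatures $t_1,t_2,t_3$. None of the $t_i$ meets $v$, because $H-v$ is odd. Comparing the signatures gives cuts $\{t_1,t_2,e\}$ and $\{t_1,t_3,e'\}$, where $e\neq e'$ are edges at $v$. Both cuts are trivial, so $t_1,e,e'$ form a triangle, a contradiction. Hence $H$ is $K_4$ or $K_{3,3}$.

Let $v$ be marked, and let $C$ be a cycle of $H-v$ through another marked vertex. Apply~\eqref{eq:dist} to the side represented by $v$ and to $C$ together with the sides represented by its marked vertices. Only the cut at $v$ separates them. So a tight path is a single edge at $v$ that lies in no other FS cut. Therefore $C$ contains an unmarked neighbor of $v$.

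This excludes $K_4$ with four marked vertices. Suppose that $K_{3,3}$ has adjacent marked vertices $v$ and $w$. Applying the observation to the $4$-cycles through $w$ that avoid $v$ shows that the other two neighbors of $v$ are unmarked. The same holds for $w$.
\end{proof}

A \emph{rung piece} is $K_4$ with two marked vertices, and its \emph{through edge} is the edge joining them. For a side $U$, its \emph{first piece} is the piece adjacent to $\de U$ on the side of $U$. This is $K_4$ with one marked vertex exactly when $U$ is a triangle.

We say that $U$ \emph{produces} an edge $e\in\de U$ if, by imposing the vanishing of some forms of $Y$, we can make $x_e$ equal to a form of $Y$ without creating any new linear relation among the values on the edges not contained in $G[U]$.

\begin{lemma}\label{lem:produce}
Let $U$ be a side with first piece $H$, and let $v\in H$ represent $V\setminus U$. Then $U$ produces every edge that joins $v$ to another marked vertex of $H$. If $H=K_{3,3}$, then $U$ produces at least two edges, and it produces all three if the part of $v$ contains another marked vertex. In particular, every side other than a triangle produces an edge.
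\end{lemma}

\begin{proof}
Unmark the other vertices so that $H-v$ is odd. As long as $H-v$ is connected and odd, the values on $\de U$ are unconstrained. This gives the first assertion.

Let $H=K_{3,3}$, and let $e$ join $v$ to $p$. Suppose that the $4$-cycle of $H-v$ avoiding $p$ is odd. Impose $x_f=0$ for one of the two other edges $f$ at $p$. The form of the last edge at $p$ then equals $x_e$. Two of the three $4$-cycles of $H-v$ are odd. If the part of $v$ has another marked vertex, we can make any given one odd.
\end{proof}

\begin{lemma}\label{lem:nosix}
No piece is $K_4$ with three marked vertices or $K_{3,3}$ with two adjacent marked vertices.
\end{lemma}

\begin{proof}
Both pieces have flow lattices of rank five. In the first case, the twelve forms at the marked vertices are distinct, and none is an edge form of the piece (compare Example~\ref{ex:six}).

In the second case, let $z$ be the form of the edge joining the marked vertices, and let $k_1,\ldots,k_4$ be the forms of the unmarked $4$-cycle. These are independent. With suitable orientations, $Y$ contains the $k_j$ and
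\[
\tfrac12\bigl(z\pm(k_1+k_2)\pm(k_3+k_4)\bigr),\qquad\tfrac12\bigl(z\pm(k_2+k_3)\pm(k_4+\epsilon k_1)\bigr),
\]
where $\epsilon=\pm1$. If $\epsilon=1$, these are ten distinct forms, any three of which are independent. (They represent the matroid $R_{10}$.) They are not cographic, because a connected graph of genus five with ten edges has a vertex of degree at most three. So $\epsilon=-1$. We again have twelve distinct forms, and none of them is the form of an edge at a marked vertex.

If all marked vertices represented triangles, $\Ga$ would have ten vertices and genus six. So one of them represents a side that produces an edge. This gives a minor of rank five with thirteen forms, contradicting~\eqref{eq:count}.
\end{proof}

\subsection{Slack edges}
An edge is \emph{slack} if it lies in an FS cut and $\mu(e)>0$. The form of a slack edge belongs to $Y$. A side is a \emph{ladder along $e$} if its pieces are a nonempty chain of rung pieces, all with through edge $e$, followed by a triangle.

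\begin{lemma}\label{lem:ladder}
Let $U$ be a side and let $e,f\in\de U$ be distinct. Suppose that $e$ is slack, and that $f$ is slack or is produced by $V\setminus U$. Then $U$ is a triangle or a ladder along $e$ or $f$.
\end{lemma}

\begin{proof}
Call a system \emph{full} if it attains the bound~\eqref{eq:count}. After imposing the equations that produce $f$, if any, the forms of $\de U$ together with $x_e$ and $x_f$ make up a full minor of rank three. We move into $U$ one piece at a time, maintaining a full minor $F$ with the following properties. It contains the four forms of the current cut, it contains at most two of the three edge forms of that cut, and it depends only on edges not contained in the current side.

By~\eqref{eq:count}, every edge produced by the current side has its form in $F$. So by Lemma~\ref{lem:produce}, the first piece is not $K_{3,3}$ with several marked vertices. Nor is it $K_{3,3}$ with one marked vertex. In that case the side is an odd $K_{2,3}$, and its even $4$-cycle would add four forms to $F$ while raising the rank by one.

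Hence the current side is a triangle, or its first piece is a rung piece whose through edge has its form in $F$. In the latter case, let $x_1$ be this form, and let $\rho$ be the form of the edge between the unmarked vertices. The next cut has edge forms $x_1$, $x_2\pm\rho$ and $x_3\pm\rho$, and exactly two of its four forms involve $\rho$. Adding these two forms and $\rho$ to $F$ gives a full minor whose rank is larger by one. Of the three edge forms of the next cut, it contains only $x_1$. So all later rung pieces have the same through edge.
\end{proof}

\begin{lemma}\label{lem:slack}
If $\Ga$ is not a closed ladder, then every slack edge has an end on a triangle, and no triangle meets two slack edges.
\end{lemma}

\begin{proof}
If a triangle meets two slack edges, then its complement is a ladder by Lemma~\ref{lem:ladder}, and $\Ga$ is a closed ladder.

Suppose that a slack edge $e$ has no end on a triangle. Let $p$ be an end of $e$, and let $U$ be the smallest side with $p\in U$ and $e\in\de U$. Then $p$ is an unmarked vertex of the first piece of $U$. By Lemma~\ref{lem:produce}, $U$ produces an edge $f\neq e$. Apply Lemma~\ref{lem:ladder} to $V\setminus U$. The other end of $e$ is not on a triangle, so $V\setminus U$ is a ladder along $f$. It therefore produces $f$, and the same lemma shows that $U$ is a ladder along $f$. So $\Ga$ is a closed ladder.
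\end{proof}

\begin{lemma}\label{lem:trigonal}
Suppose that each slack edge can be assigned to a triangle containing one of its ends, with distinct edges assigned to distinct triangles. Then $\Ga$ is trigonal.
\end{lemma}

\begin{proof}
Give the edge $\ka$ of $T$ the length $\la(\ka)$. Divide each edge $e$ that lies in an FS cut into consecutive segments of lengths $\la(\ka)$, one for each $\ka\ni e$. If $e$ is slack, leave the remaining length $\mu(e)$ at the end on its assigned triangle. Map the three segments of each cut $\ka$ isometrically to the corresponding edge of $T$.

By Lemmas~\ref{lem:pieces} and~\ref{lem:nosix}, what lies over a node of $T$ consists of three \emph{terminals}, each meeting one segment of every adjacent cut, together with some arcs joining two terminals and some tripods joining all three. Explicitly:
\begin{itemize}
\item For a rung piece, the terminals are the unmarked vertices and a point of the through edge, and there is one arc.
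\item For $K_{3,3}$, the terminals form the part with no marked vertices, and every other unmarked vertex is the center of a tripod.
\item A triangle gives three arcs, or an arc and a tripod if a slack edge is assigned to it.
\end{itemize}

We extend the map over each arc and tripod, attaching new edges to $T$. Fold an arc at its midpoint onto a new edge, and attach a segment at the third terminal that maps isometrically to this edge. For a tripod with legs of lengths $a\leq b\leq c$, map the portion of length $a$ of each leg, starting from its terminal, to a new edge. Over the end of this edge lie three points, joined by at most two arcs, which we fold as before. The result is a harmonic morphism of degree three.
\end{proof}

\subsection{Proof of the classification}
We begin by computing $Y(\pi)$ for a reduced cover of a closed ladder. Let $n=g-3$, and let $z$ be the form of the long edge. Let $s_j,t_j$ be the forms of the rail edges of the $j$th square. The FS cuts are $\ka_j=\{z,s_j,t_j\}$ for $1\leq j\leq n$. Their forms are
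\[
\alpha_j=\tfrac12(z+s_j+t_j),\qquad\beta_j=\tfrac12(z+s_j-t_j),\qquad z-\alpha_j,\qquad z-\beta_j.
\]
The edge forms of the two triangles are among the forms of $\ka_1$ and $\ka_n$.

Choose orientations so that the rung between squares $j$ and $j+1$ has form $\rho_j$, with $s_{j+1}=s_j+\rho_j$ and $t_{j+1}=t_j\pm\rho_j$. Across this rung exactly one of $\alpha$ and $\beta$ changes, and it changes by $\rho_j$. An inner square carries a nonzero flow, and so is even, exactly when its two rungs change the same one.

The form $z$ and the $n+1$ distinct forms among the $\alpha_j$ and $\beta_j$ generate all edge forms, so they are a basis of $\La^*$. Let $\Delta$ be the graph whose vertices are this basis and $0$, with the following edges. The $\alpha$'s form one path, the $\beta$'s form another, and every vertex of these paths is joined to both $0$ and $z$. The cut forms and the rung forms are exactly the differences along the $3(g-1)-5$ edges of $\Delta$.

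If the long edge is slack, it adds the edge $0z$. If $t_j=\alpha_j-\beta_j$ is slack, it adds the edge $\alpha_j\beta_j$. The system of differences along the edges of a graph is unimodular. By Whitney's theorem, it is cographic exactly when the graph is planar.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\noindent{\bf The conditions are sufficient.}
Case (i) is the tropical trigonal construction~\cite[Theorem~5.1]{RZ1}: the Prym variety of a connected free double cover of a graph with a harmonic morphism of degree three to a tree is a Jacobian. Attaching trees does not change the Prym variety. Cases (ii) and (iii) were verified in the proof of Proposition~\ref{prop:nocuts}.

In case (iv) we have $\mu\geq0$. Let the $j$th square be the odd inner square, and name the rails so that $t_j$ is at least as long as $s_j$. The only edges that can be slack are $t_j$ and the long edge. The rungs on one side of this square all change $\alpha$, and those on the other side all change $\beta$. So $\alpha_j$ and $\beta_j$ are ends of their paths, and adding the edges $\alpha_j\beta_j$ and $0z$ to $\Delta$ gives the join of an edge and a path. This graph is planar. By~\eqref{eq:decomp}, the Prym variety is a Jacobian.

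\medskip\noindent{\bf The conditions are necessary.}
Suppose that the Prym variety is a Jacobian. If there are no FS cuts, then $Y(\pi)$ consists of the edge forms, and Proposition~\ref{prop:nocuts} gives (ii) or (iii). If there is an FS cut and $\Ga$ is not a closed ladder, then Lemmas~\ref{lem:slack} and~\ref{lem:trigonal} give (i).

Let $\Ga$ be a closed ladder. Since $\mu\geq0$ and the long edge lies in every $\ka_j$, the width of $\ka_j$ is the length of its shorter rail edge. So each square has at most one slack rail edge, and the long edge has length at least $\sum\la(\ka_j)$.

Suppose first that no inner square has a slack edge. The possible slack edges are the long edge and one rail edge at each triangle. Their forms are distinct and do not come from $\Delta$. By~\eqref{eq:count} at most two of them are slack, and any two can be assigned to different triangles. So Lemma~\ref{lem:trigonal} gives (i).

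Now suppose that an inner square has a slack edge, which we may call $t_j$. In the graph obtained from $\Delta$ by adding the slack edges of the rail $t$, no vertex other than $0$ and $z$ can have three neighbors among the $\alpha$'s and $\beta$'s. Such a vertex, together with $0$, $z$ and these neighbors, would give a $K_{3,3}$. Hence $\alpha_j$ and $\beta_j$ are ends of their paths. On each side of the square at least one of $\alpha,\beta$ changes. So, say, $\alpha$ changes across all rungs $\rho_1,\ldots,\rho_{j-1}$, and $\beta$ changes across all rungs $\rho_j,\ldots,\rho_{n-1}$.

Therefore the $j$th square is the only odd inner square, and it is the only inner square with a slack edge. The edge $t_1$ is not slack, since otherwise $\beta_1=\beta_j$ would have the three neighbors $\alpha_1$, $\alpha_j$ and $\beta_{j+1}$. To see that $s_1$ is not slack, take a tight path from the first triangle to the far side of $\ka_j$. It cannot use a rung. It cannot use the long edge either, since that edge also lies in $\ka_{j+1}$. So it follows one rail, which must be $s$ because $t_j$ is slack. The last square is treated in the same way.

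Thus the rail edges have equal lengths in every square but the $j$th, and $\sum_i\la(\ka_i)$ is the length of the shorter rail. This is condition (iv).
\end{proof}

\begin{thebibliography}{CDFP}

\bibitem[ABH]{ABH} V.~Alexeev, Ch.~Birkenhake, K.~Hulek, \emph{Degenerations of Prym varieties}, J. Reine Angew. Math. 553 (2002).

\bibitem[ABKS]{ABKS} Y.~An, M.~Baker, G.~Kuperberg, F.~Shokrieh, \emph{Canonical representatives for divisor classes on tropical curves and the matrix-tree theorem}, Forum Math. Sigma 2 (2014).

\bibitem[BMV]{BMV} S.~Brannetti, M.~Melo, F.~Viviani, \emph{On the tropical Torelli map}, Adv. Math. 226 (2011).

\bibitem[CL]{CL} G.~Capobianco, Y.~Len, \emph{The tropical Abel--Prym map}, arXiv:2412.06971.

\bibitem[CDFP]{CDFP} R.~Chen, M.~DeVos, D.~Funk, I.~Pivotto, \emph{Graphical representations of graphic frame matroids}, Graphs Combin. 31 (2015).

\bibitem[CS]{CS} J.~H.~Conway, N.~J.~A.~Sloane, \emph{Low-dimensional lattices VI: Voronoi reduction of three-dimensional lattices}, Proc. Roy. Soc. London Ser. A 436 (1992).

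\bibitem[EJ]{EJ} J.~Edmonds, E.~L.~Johnson, \emph{Matching: a well-solved class of integer linear programs}, in Combinatorial Structures and their Applications, Gordon and Breach, 1970.

\bibitem[Er]{Er} R.~M.~Erdahl, \emph{Zonotopes, dicings, and Voronoi's conjecture on parallelohedra}, European J. Combin. 20 (1999).

\bibitem[FS]{FS} R.~Friedman, R.~Smith, \emph{Degenerations of Prym varieties and intersections of three quadrics}, Invent. Math. 85 (1986).

\bibitem[GS]{GS} A.~M.~H.~Gerards, A.~Schrijver, \emph{Matrices with the Edmonds--Johnson property}, Combinatorica 6 (1986).

\bibitem[GZ]{GZ} A.~Ghosh, D.~Zakharov, \emph{The Prym variety of a dilated double cover of metric graphs}, arXiv:2303.03904.

\bibitem[JL]{JL} D.~Jensen, Y.~Len, \emph{Tropicalization of theta characteristics, double covers, and Prym varieties}, Selecta Math. 24 (2018).

\bibitem[LZ]{LZ} Y.~Len, D.~Zakharov, \emph{Kirchhoff's theorem for Prym varieties}, Forum Math. Sigma 10 (2022).

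\bibitem[Mc]{Mc} P.~McMullen, \emph{Space tiling zonotopes}, Mathematika 22 (1975).

\bibitem[Mu]{Mu} D.~Mumford, \emph{Prym varieties I}, in Contributions to Analysis, Academic Press, 1974.

\bibitem[Re]{Re} S.~Recillas, \emph{Jacobians of curves with $g^1_4$'s are the Prym's of trigonal curves}, Proc. London Math. Soc. 28 (1974).

\bibitem[RZ1]{RZ1} F.~R\"ohrle, D.~Zakharov, \emph{The tropical $n$-gonal construction}, arXiv:2210.02267.

\bibitem[RZ2]{RZ2} F.~R\"ohrle, D.~Zakharov, \emph{A matroidal perspective on the tropical Prym variety}, arXiv:2311.09872.

\bibitem[Sh]{Sh} V.~V.~Shokurov, \emph{Prym varieties: theory and applications}, Math. USSR Izv. 23 (1984).

\bibitem[Sl]{Sl} D.~Slilaty, \emph{Projective-planar signed graphs and tangled signed graphs}, J. Combin. Theory Ser. B 97 (2007).

\bibitem[Vo]{Vo} V.~Vologodsky, \emph{The locus of indeterminacy of the Prym map}, J. Reine Angew. Math. 553 (2002).

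\bibitem[Za]{Za} D.~Zakharov, \emph{Resolution of the Prym map in genus 4}, arXiv:2607.18134.

\end{thebibliography}

\end{document}
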